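\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\begin{titlepage}
\title{Finite blocking, inhomogeneous fixed points and\\
exact critical exponents of the Ricci-Hamilton flow\\ in Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\begin{abstract}
The Ricci-Hamilton flow was proposed as the Renormalization Group flow of
cosmological averaging on the strength of a leading order expansion. We prove
a non-perturbative form of this proposal for a family of plane-symmetric
three-geometries, which includes conformally flat slices and polarized Gowdy
slices. At every scale the flow agrees, within a factor 25, with an explicit
block average of the initial metric, however large or rough the
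inhomogeneities. From this we derive the critical behaviour. Among
statistically homogeneous geometries the flow has a line of fixed points which
are not locally homogeneous. Their basins of attraction among layered
universes are determined, and a transition between them and flat space is
found for initial metrics of bounded curvature. For a scale-invariant Gaussian
spectrum on the three-torus the volume is shown to obey a power law, whose
exponent is an explicit algebraic function of the amplitude.
\end{abstract}
\end{titlepage}

A medium with structure on many scales has a different description at each
resolution, and the Renormalization Group (RG) is the rule which relates these
descriptions. To put it to work one needs three things. The first is a choice
of blocks over which the details are averaged. The second is a knowledge of
the fixed points, the media which look the same after blocking and rescaling.
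The third is the set of exponents with which the coarse-grained quantities
depend on the scale.

For weak inhomogeneities confined to a bounded range of scales one expects a
homogeneous fixed point and averages which settle to constants. Critical
behaviour begins when no scale dominates. Three examples will fix the ideas,
and the first two will supply tools for the third.
\begin{enumerate}
\item Sums of random variables

The {\bf blocks} are groups of consecutive terms \cite{JL}. For independent
positive terms the {\bf fixed points} are the constants and the one-sided
stable laws. The {\bf exponent} with which the sum grows is decided by the
tail of a single term \cite{Feller}.

\item Random measures

In 2-d quantum gravity the volume is the exponential of a logarithmically
correlated field \cite{Kahane}, which plays the part of the {\bf fixed point}.
The appropriate {\bf blocks} have a prescribed mass, and their size
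fluctuates. The {\bf exponents} then solve a quadratic equation, the KPZ
relation \cite{KPZ,DS,BS}. Such measures also describe the volume produced by
inflation \cite{CIM}.

\item Cosmological averaging

In \cite{Pio,CP} the {\bf blocks} are small geodesic balls in a spatial slice.
An expansion in their radius led there to the identification of the RG flow
with the Ricci-Hamilton flow, whose use had been suggested in \cite{CM}. The
stable {\bf fixed points} were associated with the locally homogeneous
geometries. It was further proposed that the flow has a critical regime,
related to the scaling laws seen in the universe. We are not aware that an
anomalous {\bf exponent} of this kind has been proved to exist.
\end{enumerate}

Later work has developed the third example in several directions. Buchert and
Carfora \cite{BC} showed how the flow dresses the cosmological parameters
through the change of volume and of mean curvature. Gigli and Mantegazza
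\cite{GM} constructed a rigorous averaging of the metric by heat kernels and
proved that it is tangent to the Ricci flow at zero scale, see also
\cite{Car}. For a fixed smooth metric on the three-torus, convergence to a
flat metric was proved under symmetry assumptions in \cite{CIJ,Ham,LS} and
recently, for all immortal flows, by Lott \cite{Lott}. On surfaces, Topping
and Yin \cite{TY1,TY2} start the flow from an arbitrary non-atomic measure,
and a stochastic Ricci flow is studied in \cite{DubS}. Deterministic expanding
solitons and breathers with rough initial data are also known, see
\cite{TY1,LChen} and the references there. These results do not compare the
flow with a block average at a finite scale, uniformly in the data, and they
do not give the dependence of the dressed volume on the scale.
\bigskip

The present article settles these two questions for a family of
plane-symmetric geometries. We first show that the flow up to parameter $t$
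agrees, within a universal factor, with a {\it single} blocking step (Theorem
1). We then find a line of inhomogeneous fixed points, their basins of
attraction, and the critical surface separating them from flat space (Theorem
2). Lastly we compute the exact exponent of the volume for a scale-invariant
Gaussian spectrum (Theorem 3). The symmetry is essential to our proofs, but
the inhomogeneities are never treated as a perturbation.

We use the flow in the form $\partial_t g=-2\,{\rm Ric}$. On a closed manifold
it differs from the volume-preserving flow of \cite{Pio} by a rescaling of
lengths and of the parameter. Note that $t$ is a squared smoothing length and
is unrelated to cosmic time.

Fix real numbers $\alpha,\beta$ with $\alpha^2+\beta^2=1$ and put
$\sigma=\alpha+\beta$, $m=(1+\sigma)/2$. For a positive function $w(q)$,
$q\in\RR$, let
\be
\label{metric}
g_w=w\,dq^2+w^{\alpha}dy^2+w^{\beta}dz^2 .
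\ee
The volume element is $w^m\,dq\,dy\,dz$, and a periodic $w$ gives a metric on
the three-torus. Any metric
$e^{2\phi(x)}dx^2+e^{2b\zeta(x)}dy^2+e^{2c\zeta(x)}dz^2$ with
$B=\sqrt{b^2+c^2}>0$ takes this form upon setting $w=e^{2B\zeta}$,
$dq=e^{\phi-B\zeta}dx$ and $(\alpha,\beta)=(b,c)/B$, provided $q$ runs over the
whole line. Thus $\alpha=\beta$ covers the planar curvature perturbations
$e^{2\zeta(x)}(dx^2+dy^2+dz^2)$ of a flat FLRW slice, while $\alpha=-\beta$
covers the polarized Gowdy slices, the model geometries of \cite{CIJ}.

Write $\theta=\frac12\log w$, $ds=e^\theta dq$ and $k=\partial_s\theta$. The
sectional curvatures of the three coordinate planes are
\be
\label{sec}
-(\alpha k_s+\alpha^2k^2),\qquad -(\beta k_s+\beta^2k^2),\qquad -\alpha\beta k^2 ,
\ee
and the curvature operator is diagonal. In the obvious orthonormal frame
\[
{\rm Ric}=-{\rm diag}(\sigma k_s+k^2,\ \alpha k_s+\alpha\sigma k^2,\
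\beta k_s+\beta\sigma k^2),\qquad
\nabla^2\theta={\rm diag}(k_s,\alpha k^2,\beta k^2).
\]
Suppose now that $w$ depends on $t$ and solves the logarithmic diffusion
equation
\be
\label{log}
\partial_t w=\partial_q^2\log w .
\ee
This says that $\partial_t\theta=k_s+k^2$, so that
$\partial_tg_w=2(k_s+k^2)\,{\rm diag}(1,\alpha,\beta)$. Comparing the three
diagonal entries we find
\be
\label{rf}
\partial_t g_w=-2\,{\rm Ric}+2(1-\sigma)\nabla^2\theta .
\ee
The last term is a Lie derivative. Hence, up to the diffeomorphisms generated
by $(1-\sigma)\nabla\theta$, one scalar equation gives the Ricci flow for every
$(\alpha,\beta)$. This is a case of the standard dimensional reduction of the
flow \cite{Ham,LS}. What matters for us is that in the coordinate $q$ it is a
conservation law. (Its integrated form is the mean curvature flow of spacelike
curves in the Minkowski plane \cite{Hall}.)

We shall need rough initial data, and we quote two results on surfaces.
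\begin{description}
\item[(A)] For every non-atomic Radon measure of infinite mass on $\RR^2$ there
is exactly one smooth complete conformal Ricci flow, defined for all $t>0$,
whose area measures tend vaguely to it as $t\to0$ \cite[Theorem 1.1]{TY2}.
\item[(B)] A complete Ricci flow on a surface, defined for $t>0$, has Gauss
curvature at least $-1/(2t)$ \cite{Chen}.
\end{description}
Vague convergence means convergence against continuous functions of compact
support. Let $\mu$ be any non-zero Radon measure on the line, atoms being
allowed, and apply (A) to $\mu\otimes dy$. By uniqueness the flow is invariant
under translations of $y$. It therefore reads $w(q,t)(dq^2+dy^2)$, where $w$
solves (\ref{log}) and $\mu_t=w(q,t)\,dq$ tends to $\mu$. We call $w$ {\it the
solution issuing from} $\mu$.

By completeness $s$ runs over the whole line, and (B) gives
$k_s\le 1/(2t)-k^2$. If $k<-(2t)^{-1/2}$ at some point, this Riccati inequality
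makes $k$ blow up at a finite larger value of $s$. If $k>(2t)^{-1/2}$, it does
so at a finite smaller value. So $k^2\le1/(2t)$, a bound found in \cite{LS} by
the maximum principle in the compact case. Since $\partial_qe^{-\theta}=-k$, it
can be written as
\be
\label{lip}
|\partial_q\rho|\le1,\qquad \rho\equiv\sqrt{2t/w}\,,
\qquad\mbox{or}\qquad |\partial_q\log w|\le\sqrt{2w/t}\,.
\ee
The $q$-component of $\nabla\theta$ is at most $\rho/(2t)$ in modulus and grows
at most linearly. The diffeomorphisms in (\ref{rf}) thus exist globally.
Taking $(\alpha,\beta)=(-1,0)$ we see that $w\,dq^2+w^{-1}dy^2$ is, up to them,
a second complete Ricci flow on a surface (the dual of the first in the sense
of \cite{Buscher}). Applying (B) to both we obtain
\be
\label{curv}
|k_s|+k^2\le\frac1{2t}.
\ee

Suppose that $\mu=w_0\,dq$, where $g_{w_0}$ is smooth and complete with $k$ and
$k_s$ bounded. Then Shi's short-time flow of bounded curvature \cite{Shi} on
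the surface coincides with ours, by (A). The Riccati argument bounds $k$ and
$k_s$ up to $t=0$. Consequently (\ref{rf}) gives the complete Ricci flow of
bounded curvature starting from $g_{w_0}$, which is unique \cite{CZ}.
\bigskip

Let us now define the blocks. For $q\in\RR$ and $t>0$ put
\be
\label{block}
r(q,t)=\sup\{D>0:\ D\,\mu((q-D,q+D))\le4t\},\qquad
\bar w(q,t)=\frac{2t}{r(q,t)^2}.
\ee
The number $r$ is positive and finite. It is a 1-Lipschitz function of $q$,
because if $D$ is admissible at $q'$ then $D-|q-q'|$, when positive, is
admissible at $q$. We call $J=(q-r,q+r)$ the block around $q$. When $\mu$ has
no atoms,
\be
\label{avg}
|J|\,\mu(J)=8t,\qquad \bar w=\frac{\mu(J)}{|J|},
\ee
so $\bar w$ is simply the average of the initial profile over the block. For
smooth data the first relation reads
$\int_J\int_J\cosh(\theta(s)-\theta(s'))\,ds\,ds'=8t$. A block is therefore a
slab of thickness about $\sqrt{8t}$ where the metric is nearly homogeneous, and
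a thinner one where it is not.

To compare $w$ with $\bar w$ we estimate how far the flow can carry the measure
$\mu$. Estimates of this general type are known for logarithmic diffusion
\cite{TY1,DGL}, and here (\ref{lip}) gives them explicitly. Fix $t$ and $D>0$.
Consider an interval whose two endpoints move inwards, for $0<\tau\le t$, with
speed $v(\tau)=D/(2\sqrt{t\tau})$, so that each covers the distance $D$. By
(\ref{log}) and (\ref{lip}), each endpoint contributes to the rate of change of
the $\mu_\tau$-mass of the interval at most
\[
\sqrt{2w/\tau}-vw\le\frac1{2\tau v}=\frac1D\sqrt{t/\tau},
\]
and the integral of this over $(0,t)$ is $2t/D$. If the endpoints move
outwards, the negative of the same quantity is a lower bound. Hence for
$q_1<q_2$
\begin{align}
\mu_t([q_1,q_2])&\le\mu([q_1-D,q_2+D])+4t/D,\label{in}\\
\mu((q_1,q_2))&\le\mu_t([q_1-D,q_2+D])+4t/D.\label{out}
\end{align}

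Take the point of interest to be $q=0$ and write $\rho=\rho(0,t)$. From
(\ref{lip}) we have $w\ge2t/(\rho+|q|)^2$, so
$\mu_t([-2\rho,2\rho])\ge8t/(3\rho)$. Inequality (\ref{in}) with $D=3\rho$ gives
$\mu([-5\rho,5\rho])\ge4t/(3\rho)$. As $20t/3>4t$, no radius larger than $5\rho$
is admissible in (\ref{block}), and $r\le5\rho$.

In the other direction, $w\le2t/(\rho-|q|)^2$ for $|q|<\rho$, so
$\mu_t([-3\rho/5,3\rho/5])\le6t/\rho$. Inequality (\ref{out}) with $D=2\rho/5$
gives $\mu((-\rho/5,\rho/5))\le16t/\rho$. As $16t/5<4t$, the radius $\rho/5$ is
admissible, and $r\ge\rho/5$. Since $w/\bar w=r^2/\rho^2$ and
$|\alpha|,|\beta|\le1$, these two bounds together with (\ref{sec}) and
(\ref{curv}) prove the following.

\medskip\noindent
{\bf Theorem 1.} {\it For every non-zero Radon measure $\mu$, the metrics $g_w$
form a complete Ricci flow up to diffeomorphisms, with sectional curvatures at
most $1/(2t)$ in modulus. At every point and for every $t>0$,
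\be
\label{main}
\tfrac1{25}\,\bar w\le w\le25\,\bar w,\qquad
\tfrac1{25}\,g_{\bar w}\le g_w\le25\,g_{\bar w}.
\ee}

The constant depends neither on the data nor on the scale. Because of this the
flow and the block average have the same exponents.

We also need to know that {\it the map $\mu\mapsto w$ is a homeomorphism onto
its image}, for the vague topology and the topology of locally smooth
convergence on $\RR\times(0,\infty)$. Let $\mu_n\to\mu\ne0$. The radii $r_n$ are
then bounded above and below on compact sets, and by (\ref{main}) so are the
$w_n$. Equation (\ref{log}) is uniformly parabolic there, so interior estimates
bound all derivatives. Any subsequential limit solves (\ref{log}) and satisfies
(\ref{lip}), which makes it complete. It also satisfies (\ref{in}) and
(\ref{out}) with the measure $\mu$. Letting $t\to0$ and then $D\to0$ shows that
it attains $\mu$, and by (A) it equals $w$. Conversely, let $w_n\to w$. Write
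(\ref{in}) and (\ref{out}) for $\mu_n$, and let $n\to\infty$, $t\to0$ and $D\to0$
in this order. The result is $\mu_n\to\mu$.
\bigskip

We turn to the fixed points. An RG step consists in flowing and then
rescaling, $g(t)\mapsto\Lambda^{-1}g(\Lambda t)$. After constant dilations of
$q$, $y$ and $z$ the new metric is again of the form (\ref{metric}), with
\be
\label{RG}
w^{L,\Lambda}(q,t)=\frac{L^2}{\Lambda}\,w(Lq,\Lambda t),\qquad
\mu^{L,\Lambda}(I)=\frac L\Lambda\,\mu(LI).
\ee
Here $L>0$ is a free choice of coordinate, and $w^{L,\Lambda}$ is the solution
issuing from $\mu^{L,\Lambda}$. An infinite, statistically homogeneous universe
is described by a random $\mu$ whose law is invariant under translations. It is
a {\it fixed point} if for each $\Lambda$ its law is preserved by (\ref{RG})
with a suitable $L$. The constant profile, which is flat space, is one.

For $0<\omega<1$ let $\mu_\omega$ be the stable random measure, with independent
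values on disjoint intervals and
$\EE\,e^{-x\mu_\omega(I)}=e^{-|I|x^\omega}$. Let $w_\omega$ be the solution
issuing from it. As $\mu_\omega(L\,\cdot)$ has the law of
$L^{1/\omega}\mu_\omega$, this is a fixed point, with $\Lambda=L^{1+1/\omega}$.
In particular
\be
\label{nu}
w_\omega(0,t)\ \stackrel{\rm law}{=}\ t^{\nu}\,w_\omega(0,1),\qquad
\nu=\frac{1-\omega}{1+\omega}.
\ee

This fixed point is not a homogeneous geometry. The atoms of $\mu_\omega$ and
their weights $x$ form a Poisson process with intensity proportional to
$x^{-1-\omega}dx\,dq$. Every vague neighbourhood of every Radon measure
therefore has positive probability. Lebesgue measure gives a flat metric. A
Dirac mass does not, since its profile is non-constant by (\ref{main}), whereas
(\ref{sec}) and the boundedness of $k$ show that a flat $g_w$ has $k=0$. By
continuity and ergodicity, for any given $t$ the norm of the curvature of
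$g_{w_\omega}$ almost surely has infimum zero and positive supremum.

Next we determine which universes flow to $w_\omega$. Call a universe {\it
layered} if the $q$-axis is divided into unit cells, shifted by a uniform
random amount, and if the cells carry smooth positive profiles which are
independent of each other and of the shift, identically distributed, and equal
to 1 near the ends. Let $P_i$ be the integral of the profile over the $i$-th
cell. Say that the universe is {\it attracted} to a fixed point if, for some
function $A(L)$ and $\Lambda=LA(L)$, the solutions $w^{L,\Lambda}$ converge to it
in law as $L\to\infty$.

By the homeomorphism just established, this is equivalent to convergence in law
of the measures $\mu(L\,\cdot)/A(L)$. Such convergence forces $A(L)\to\infty$, so
incomplete cells are negligible, and disjoint groups of cells are independent.
It is therefore equivalent to convergence in law of $(P_1+\dots+P_n)/A(n)$. We
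can now quote the classical limit theorems \cite[VII.7, XIII.6]{Feller}. With a
suitable $A$, the limit is the stable law of index $\omega$ if and only if
$\PP(P_1>x)$ is regularly varying with index $-\omega$. It is a positive
constant if and only if $\EE\min(P_1,x)$ is slowly varying.

Both alternatives occur for quite tame initial metrics. Let $0\le\chi\le1$ be
smooth, equal to 1 for $|q|\le1/8$ and to 0 for $|q|\ge1/4$. On the cell
$|q|\le1/2$ take
\be
\label{example}
w_0=f^{-2},\qquad f=\chi\sqrt{q^2+e^{-2T}}+1-\chi,\qquad \PP(T>x)=e^{-\omega x},
\ee
where now $\omega$ is any positive number. Here $k=-f_q$ and $k_s=-ff_{qq}$ are
bounded independently of $T$. The metric is complete and has bounded curvature,
and its layers have thickness $2T+O(1)$, with an exponential tail. On the other
hand $P_1=\pi e^T+O(1)$, so $\PP(P_1>x)\sim(\pi/x)^\omega$. The appropriate
normalizations are
\[
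A(L)=L\,\EE P_1\quad(\omega>1),\qquad \pi L\log L\quad(\omega=1),\qquad
c_\omega L^{1/\omega}\quad(\omega<1),
\]
with $c_\omega=\pi\,\Gamma(1-\omega)^{1/\omega}$. Setting $t=LA(L)$, we have
$w(0,t)=(A(L)/L)\,w^{L,t}(0,1)$, which gives the behaviour of $w(0,t)$ in each
of the three cases.

For $\omega<1$ let us also find the mean volume $\EE\,w(0,t)^m$ per unit
coordinate volume. Here and below $C$ denotes positive constants, which may
change from line to line. We claim that
\be
\label{tail}
\PP\big(\mu((-D,D))\ge x\big)\le C\,D\,x^{-\omega}\qquad\mbox{whenever } Dx>2.
\ee
Indeed, $\PP(P_1+\dots+P_n\ge x)\le n\,\EE\min(P_1/x,1)\le Cnx^{-\omega}$. For
$D\ge1/4$ the interval meets at most $10D$ cells, and (\ref{tail}) follows. For
$D<1/4$ it meets at most two. Moreover $f$ is at least the distance to the
centre of the cell, so the mass is at most $2/D<x$ unless a centre lies within
$2D$ of the origin. That event has probability $4D$ and is independent of the
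$P_i$, which proves the claim.

Let $t=LA(L)$ be large and $r=r(0,t)$. Taking $D=\varepsilon L$ and $x=4t/D$ in
(\ref{tail}) gives $\PP(r<\varepsilon L)\le C\varepsilon^{1+\omega}$. If instead
$r>KL$ with $K\ge1$, then at least $KL$ whole cells have total mass at most
$4A(L)$. Since $1-\EE e^{-P_1/A(L)}\sim1/L$, this has probability at most
\[
e^4\big(\EE e^{-P_1/A(L)}\big)^{KL}\le e^{4-K/2}.
\]
By Theorem 1, $t^{-\nu}w(0,t)$ is comparable to $(L/r)^2$. Its $m$-th power is
therefore uniformly integrable if $2m<1+\omega$, that is, if $\sigma<\omega$. In
that case the $m$-th moments converge, and $\EE\,w_\omega(0,1)^m$ is finite.

The exponent of the volume has a meaning independent of coordinates. The trace
of (\ref{rf}) gives $\partial_tw^m=-Rw^m+\partial_qY$, where $R$ is the scalar
curvature and $Y=(1-\sigma)w^me^{-\theta}k$. By (\ref{curv}) each of the three
terms is at most $Cw^m/t$ in modulus. At the fixed point $Y$ is stationary, so
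$(Y(D)-Y(0))/D$ tends to zero in probability as $D\to\infty$, and the ergodic
theorem gives $\EE\,\partial_qY=0$. Thus the volume average
$\langle R\rangle=\EE[Rw^m]/\EE[w^m]$ equals $-\partial_t\log\EE[w^m]$. Let us
collect what has been shown.

\medskip\noindent
{\bf Theorem 2.} {\it
{\rm (i)} For $0<\omega<1$ the random flow $g_{w_\omega}$ is a statistically
homogeneous fixed point which almost surely is not locally homogeneous. If
$\sigma<\omega$, its mean volume is finite and proportional to $t^\kappa$, and
\be
\label{kappa1}
\langle R\rangle=-\frac\kappa t,\qquad
\kappa=\frac{(1+\alpha+\beta)(1-\omega)}{2(1+\omega)}.
\ee
{\rm (ii)} A layered universe is attracted to $w_\omega$ if and only if
$\PP(P_1>x)$ is regularly varying with index $-\omega$. It is attracted to flat
space if and only if $\EE\min(P_1,x)$ is slowly varying.

\noindent
{\rm (iii)} The family {\rm (\ref{example})} of metrics of bounded curvature
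crosses the critical surface at $\omega=1$. As $t\to\infty$, in law,
\[
w(0,t)\to\EE P_1\ \ (\omega>1),\quad
\frac{w(0,t)}{\log t}\to\frac\pi2\ \ (\omega=1),\quad
\frac{w(0,t)}{t^\nu}\to c_\omega^{1-\nu}w_\omega(0,1)\ \ (\omega<1).
\]
In the last case, if $\sigma<\omega$, the mean volume is asymptotic to a
positive multiple of $t^\kappa$.}
\medskip

Of all the details of the layers, only the index $\omega$ survives at large
scales. This is universality in the usual sense. It does not conflict with the
convergence theorems for the torus, which concern one smooth metric on a
compact space.
\bigskip

A second route to criticality is to give every scale the same power, as the
Harrison-Zel'dovich spectrum does. Here we return to closed slices. Let $\zeta$
be a centred stationary Gaussian field on the circle $\RR/\mathbb{Z}$, whose
covariance is $-\log{\rm dist}(x,x')$ plus a continuous function. Let
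$\zeta_\epsilon$ be its convolution with a smooth mollifier of width $\epsilon$,
and let $S_\epsilon=\EE\zeta_\epsilon^2$. For real $a,b,c$ with
$B=\sqrt{b^2+c^2}>0$ consider on $\RR^3/\mathbb{Z}^3$ the metric
\be
\label{HZ}
g^\epsilon=e^{2a\zeta_\epsilon-(a^2+B^2)S_\epsilon}dx^2
+e^{2b(\zeta_\epsilon-aS_\epsilon)}dy^2+e^{2c(\zeta_\epsilon-aS_\epsilon)}dz^2 .
\ee
The terms in $S_\epsilon$ are constant renormalizations of the three lengths.
Put
\[
\gamma_\pm=a\pm B,\qquad
M^\epsilon_\gamma=e^{\gamma\zeta_\epsilon-\gamma^2S_\epsilon/2}\,dx .
\]
Then (\ref{HZ}) is of the form (\ref{metric}), with $(\alpha,\beta)=(b,c)/B$,
$dq=M^\epsilon_{\gamma_-}$ and $w\,dq=M^\epsilon_{\gamma_+}$. We assume that
\be
\label{hyp}
N\gamma_\pm^2<2,\qquad N=\max(1,|\sigma|).
\ee

We use two facts on Gaussian multiplicative chaos \cite{Kahane,RV,Ber}, both
valid for $\gamma^2<2$.
\begin{description}
\item[(C)] As $\epsilon\to0$ the measures $M_\gamma^\epsilon$ converge in
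probability to a measure $M_\gamma$, which does not depend on the mollifier.
Almost surely it has no atoms and charges every interval.
\item[(D)] Let a field on an interval of length 7 have covariance
$-\log|x-x'|$ plus a continuous function bounded by $C_0$. For every real
$u<2/\gamma^2$, the mass which its chaos gives to a subinterval of length at
least 1 has $u$-th moment bounded in terms of $\gamma,u,C_0$ alone. (The
uniformity follows from Kahane's comparison inequality.)
\end{description}
Write $M_\pm=M_{\gamma_\pm}$ and extend these measures periodically. Let
$q(x)$ be the primitive of $M_-$ vanishing at 0, let $Q=q(1)$, and let $\mu$ be
the image of $M_+$ under $q$. By (C) and the continuity of $\mu\mapsto w$, the
flows of $g^\epsilon$ converge in probability, smoothly for $t>0$, to the flow
issuing from $\mu$. This is a Ricci flow on the torus, with volume
$V(t)=\int_0^Qw^m\,dq$.

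Our aim is to show that $V(t)=t^{\kappa+o(1)}$ as $t\to0$, where from now on
\be
\label{F}
\kappa=\min_{|\lambda|\le\sqrt2}F(\lambda),\qquad
F=\frac{mh_++(1-m)h_--1+\lambda^2/2}{h_++h_-}.
\ee
Here $h_\pm=h_{\gamma_\pm}$, and
\[
h_\gamma(\lambda)=1+\tfrac12\gamma^2-\gamma\lambda
=1-\tfrac12\lambda^2+\tfrac12(\lambda-\gamma)^2 .
\]
The second expression shows that $h_\pm>0$ for $|\lambda|\le\sqrt2$. It also
shows that the numerator of $F$ is
$\frac12m(\lambda-\gamma_+)^2+\frac12(1-m)(\lambda-\gamma_-)^2$, whence
\be
\label{kappalow}
\kappa\ge\min(0,m,1-m)=-\tfrac12(N-1).
\ee
The argument follows the multifractal pattern familiar from the KPZ relation
\cite{DS,BS,RV}. The difference is that our blocks fix the product of two
correlated measures.

We begin with a joint moment. For a dyadic interval $I$ of length $\ell$, let
$I^*$ be the concentric interval of length $7\ell$. Let $[M_\gamma]_I^u$ stand
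for $M_\gamma(I^*)^u$ if $u\ge0$ and for $M_\gamma(I)^u$ if $u<0$. Write $u^+$
for the positive part of $u$. If $\gamma_i^2<2$ and $(u^++v^+)\gamma_i^2<2$ for
$i=1,2$, then
\be
\label{joint}
\EE\big([M_{\gamma_1}]_I^u\,[M_{\gamma_2}]_I^v\big)\le C\ell^{\,\xi},\qquad
\xi=u\Big(1+\frac{\gamma_1^2}2\Big)+v\Big(1+\frac{\gamma_2^2}2\Big)
-\frac{(u\gamma_1+v\gamma_2)^2}2 .
\ee

To see this we may take $\ell$ small. Let $\Omega$ be the mean of $\zeta$ over
$I^*$. Its variance, and its covariance with $\zeta(x)$ for $x\in I^*$, are both
$\log(1/\ell)+O(1)$. The field $\tilde\zeta=\zeta-\Omega$, after $I^*$ is dilated
to length 7, therefore satisfies the hypothesis of (D) uniformly in $I$. Up to
bounded factors $M_\gamma$ equals
$\ell^{1+\gamma^2/2}e^{\gamma\Omega}\tilde M_\gamma$, where $\tilde M_\gamma$ is
the chaos of the dilated field. By the Cameron-Martin formula, the weight
$e^{(u\gamma_1+v\gamma_2)\Omega}$ may be replaced by its expectation, which is
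at most $C\ell^{-(u\gamma_1+v\gamma_2)^2/2}$, at the price of shifting
$\tilde\zeta$ by a multiple of ${\rm Cov}(\tilde\zeta,\Omega)$. This shift is
bounded and changes $\tilde M_\gamma$ by a bounded factor. The remaining
expectation is bounded by (D) and H\"older's inequality. For $u,v>0$ one uses
moments of order $u+v$. Otherwise one uses a H\"older exponent close to 1 on
the positive power, if there is one. This proves (\ref{joint}).

Consider first the upper bound on $V$. The affine function
$G=(m-\kappa)h_++(1-m-\kappa)h_-$ lies above the parabola $1-\lambda^2/2$ on
$[-\sqrt2,\sqrt2]$ and meets it at some $\lambda_0$. If $\lambda_0$ is interior,
$G$ is the tangent there. If it is an endpoint, $G$ vanishes there and is $p$
times the tangent, with $p\ge1$. In either case, for some $p\ge1$,
\[
G/p-1+\tfrac12\lambda^2=\tfrac12(\lambda-\lambda_0)^2 .
\]
Take a small $\delta>0$ and put $u=m-\kappa+\delta$, $v=1-m-\kappa+\delta$. By
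(\ref{kappalow}) we have $u^++v^+\le N+2\delta$. By (\ref{hyp}), the estimate
(\ref{joint}) then applies to $M_+,M_-$ with the powers $u/p,v/p$. Its exponent
satisfies
\[
\xi-1=\min_{\lambda\in\RR}\Big[\frac{uh_++vh_-}p-1+\frac{\lambda^2}2\Big]
=\frac\delta p\,(h_++h_-)(\lambda_0)-O(\delta^2)>0 .
\]
Hence the sum $Z=\sum_I[M_+]_I^{u/p}[M_-]_I^{v/p}$, taken over all dyadic
intervals of the circle, has finite expectation and is almost surely finite.

Fix such a realization, allow the constants to depend on it, and let $t$ be
small. Then $t/C\le r\le Q/2$ everywhere. Starting from $q_0=0$, define
$q_{j+1}=q_j+r(q_j,t)/2$ until $Q$ is passed. Let $J_j$ be the block around
$q_j$, regarded as an interval of the variable $x$. On $[q_j,q_{j+1}]$ the
1-Lipschitz function $r$ stays within a factor 2 of its value at $q_j$. So
(\ref{main}) and (\ref{avg}) give
\be
\label{sum}
V(t)\le C\sum_jM_+(J_j)^mM_-(J_j)^{1-m}
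=C(8t)^{\kappa-\delta}\sum_jM_+(J_j)^uM_-(J_j)^v .
\ee

The blocks overlap only logarithmically. If the block around $q_j$ contains a
point $q_*$, then $q_{j+1}-q_j\ge\frac12\max(|q_j-q_*|,t/C)$. There are thus
boundedly many such $j$ with $|q_j-q_*|\le t/C$, and boundedly many in each
dyadic range of $|q_j-q_*|$ between $t/C$ and $Q$. In all there are at most
$C\log(1/t)$. Now for each $j$ there is a dyadic $I$ with
$I\subset J_j\subset I^*$, up to endpoints. The $j$-th term of the last sum in
(\ref{sum}) is at most $[M_+]_I^u[M_-]_I^v$, and each $I$ is used at most
$C\log(1/t)$ times. Since $p\ge1$, we conclude that
\be
\label{upper}
V(t)\le C\,Z^p\,t^{\kappa-\delta}\log(1/t).
\ee

For the lower bound fix $|\lambda|<\sqrt2$ and $\delta>0$. Call a dyadic
interval $I$ of length $\ell$ {\it good} if
\[
\ell^{\,h_\gamma(\lambda)+\delta}\le M_\gamma(I)\le\ell^{\,h_\gamma(\lambda)-\delta}
\qquad\mbox{for }\gamma=\gamma_+,\ \gamma_-,\ \lambda .
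\]
Apply (\ref{joint}) to $M_\lambda$ and $M_\gamma$ with the powers $1$ and
$\pm\eta$, where $\eta>0$ is small. The exponent is
$\xi=1\pm\eta h_\gamma-\eta^2\gamma^2/2$. By Markov's inequality, the expected
$M_\lambda$-mass of all the bad intervals of length $\ell$ is at most
$C\ell^{\,\eta\delta-\eta^2}$. For $\eta<\delta$ this is summable over
$\ell=2^{-n}$. Almost surely, then, the good intervals eventually carry half of
the mass of $M_\lambda$. As $h_\lambda(\lambda)=1-\lambda^2/2$, their number is at
least $C^{-1}\ell^{-1+\lambda^2/2+\delta}$.

Given a small $t$, choose $\ell=2^{-n}$ with
$(\ell/2)^{h_++h_-}<t\le\ell^{\,h_++h_-}$. Let $I$ be good and let $q$ lie in the
middle third of $q(I)$. An interval around $q$ of radius at most $M_-(I)/3$ has
$\mu$-mass at most $M_+(I)$. One of radius at least $M_-(I)$ has mass at least
$M_+(I)$. The definition (\ref{block}) therefore gives
\[
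C^{-1}\ell^{\,h_-+\delta}\le r(q,t)\le4\,\ell^{\,h_--\delta}.
\]
By Theorem 1, $w^m\ge C^{-1}\ell^{\,m(h_+-h_-)+2|m|\delta}$ on this middle third,
whose length is at least $\ell^{\,h_-+\delta}/3$. Summing over the good
intervals,
\be
\label{lower}
V(t)\ge C^{-1}\ell^{\,mh_++(1-m)h_--1+\lambda^2/2+(2+2|m|)\delta}
\ge C^{-1}t^{\,F(\lambda)+O(\delta)} .
\ee

It remains to let $\delta\to0$ along a sequence in (\ref{upper}) and
(\ref{lower}), and to let $\lambda$ run over a countable dense set. Substituting
$\gamma_\pm=a\pm B$ and $\sigma B=b+c$ in (\ref{F}), we reach our last result.

\medskip\noindent
{\bf Theorem 3.} {\it Assume {\rm (\ref{hyp})}. As $\epsilon\to0$, the Ricci
flows of the metrics {\rm (\ref{HZ})} converge in probability, up to
diffeomorphisms, to a flow on the three-torus which is smooth for $t>0$ and
does not depend on the mollifier. Almost surely its volume satisfies
\be
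\label{kappa2}
\lim_{t\to0}\frac{\log V(t)}{\log t}=\kappa=
\min_{|\lambda|\le\sqrt2}\
\frac{(\lambda-a-b-c)^2-2bc}{2\,(2+a^2+b^2+c^2-2a\lambda)} .
\ee
In particular the exponent does not depend on the continuous part of the
covariance.}
\medskip

For a polarized gravitational wave, $a=0$ and $c=-b$, condition (\ref{hyp}) is
$b^2<1$ and
\be
\kappa=\frac{b^2}{2(1+b^2)} .
\ee
For the curvature perturbation, $a=b=c$, the condition is $a^2<3\sqrt2-4$. The
quadratic $(\lambda-3a)^2-2a^2-2\kappa(2+3a^2-2a\lambda)$ has minimum zero on
$[-\sqrt2,\sqrt2]$, and its vertex is at $\lambda=a(3-2\kappa)$. If $a^2\le1/6$
then $\kappa\le F(3a)<0$, and (\ref{kappalow}) puts the vertex inside the
interval. Hence $2a^2\kappa^2+(2-3a^2)\kappa+a^2=0$, and (\ref{kappalow}) selects
the root
\be
\label{scalar}
\kappa=\frac{3a^2-2+\sqrt{4-12a^2+a^4}}{4a^2}=-\frac{a^2}2+O(a^4).
\ee
If $a^2>2/9$, then $F$ is negative at the endpoint nearest to $3a$, so again
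$\kappa<0$, and the vertex lies outside. The minimum then sticks at
$|\lambda|=\sqrt2$, the largest value which the field can realize. In between,
the exponent thus undergoes a freezing transition. Notice also the signs. Under
smoothing, a scale-invariant spectrum of waves increases the volume, while one
of curvature perturbations decreases it.
\bigskip

These exponents enter the constraint equations directly. In the simplest case
the second fundamental form is $-Hg$ at each scale, with $H$ constant on the
slice. The momentum density then vanishes, and the energy density $\cal E$ is
fixed by $16\pi G_N{\cal E}=R+6H^2$. At the fixed points of Theorem 2 this
becomes
\[
16\pi G_N\langle{\cal E}\rangle=6H^2-\frac\kappa t ,
\]
a correction to the Friedmann equation which falls off as the inverse square of
the smoothing length and has a universal coefficient. On the torus
$\langle R\rangle=-\partial_t\log V$, so Theorem 3 gives the same law on average
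over $\log t$.

Several questions remain open. The layering of our geometries is an assumption,
so the results do not test the suggestion of \cite{Pio} that sheet-like
structures arise spontaneously. We have not shown that the new fixed points are
stable under perturbations depending on $y$ and $z$. Nor have we treated a
statistically isotropic field in three dimensions, for which we have no
analogue of the conservation law (\ref{log}) and for which the flow may develop
singularities. A form of Theorem 1 without symmetry would be the natural first
step towards both problems.

\newpage
\begin{thebibliography}{99}
\bibitem{JL} G. Jona-Lasinio, Nuovo Cimento B {\bf 26} (1975) 99.

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and its
Applications}, vol. II, 2nd ed., Wiley (1971).

\bibitem{Kahane} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9} (1985) 105.

\bibitem{KPZ} V. G. Knizhnik, A. M. Polyakov, A. B. Zamolodchikov, Mod. Phys.
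Lett. A {\bf 3} (1988) 819.

\bibitem{DS} B. Duplantier, S. Sheffield, Invent. Math. {\bf 185} (2011) 333.

\bibitem{BS} I. Benjamini, O. Schramm, {\it KPZ in one dimensional random
geometry of multiplicative cascades}, arXiv:0806.1347.

\bibitem{CIM} J. Cotler, V. Ivo, J. Maldacena, {\it Renormalization in
Liouville gravity and stochastic inflation}, arXiv:2608.26244.

\bibitem{Pio} K. Piotrkowska, {\it Averaging, Renormalization Group and
criticality in Cosmology}, arXiv preprint (August 1995).

\bibitem{CP} M. Carfora, K. Piotrkowska, Phys. Rev. D {\bf 52} (1995) 4393.

\bibitem{CM} M. Carfora, A. Marzuoli, Phys. Rev. Lett. {\bf 53} (1984) 2445.

\bibitem{BC} T. Buchert, M. Carfora, Class. Quantum Grav. {\bf 19} (2002) 6109;
Phys. Rev. Lett. {\bf 90} (2003) 031101.

\bibitem{GM} N. Gigli, C. Mantegazza, {\it A flow tangent to the Ricci flow via
heat kernels and mass transport}, arXiv:1208.5815.

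\bibitem{Car} M. Carfora, {\it The Wasserstein geometry of non-linear sigma
models and the Hamilton-Perelman Ricci flow}, arXiv:1405.0827.

\bibitem{CIJ} M. Carfora, J. Isenberg, M. Jackson, J. Diff. Geom. {\bf 31}
(1990) 249.

\bibitem{Ham} R. Hamilton, {\it The formation of singularities in the Ricci
flow}, Surveys in Diff. Geom. {\bf 2} (1995) 7.

\bibitem{LS} J. Lott, N. Sesum, {\it Ricci flow on three-dimensional manifolds
with symmetry}, arXiv:1102.4384.

\bibitem{Lott} J. Lott, {\it Under Ricci flow, a 3-torus goes flat},
arXiv:2608.30027.

\bibitem{TY1} P. M. Topping, H. Yin, {\it Smoothing a measure on a Riemann
surface using Ricci flow}, arXiv:2107.14686.

\bibitem{TY2} P. M. Topping, H. Yin, {\it Uniqueness of Ricci flows from
nonatomic Radon measures on Riemann surfaces}, arXiv:2306.08398.

\bibitem{DubS} J. Dub\'edat, H. Shen, {\it Stochastic Ricci flow on compact
surfaces}, arXiv:1904.10909.

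\bibitem{LChen} L. Chen, {\it Asymptotic profiles and non-trivial breathers in
K\"ahler-Ricci flow}, arXiv:2606.08837.

\bibitem{Hall} H. P. Halldorsson, {\it Self-similar solutions to the mean
curvature flow in the Minkowski plane}, arXiv:1212.0276.

\bibitem{Chen} B.-L. Chen, J. Diff. Geom. {\bf 82} (2009) 363.

\bibitem{Buscher} T. H. Buscher, Phys. Lett. B {\bf 194} (1987) 59.

\bibitem{Shi} W.-X. Shi, J. Diff. Geom. {\bf 30} (1989) 223.

\bibitem{CZ} B.-L. Chen, X.-P. Zhu, J. Diff. Geom. {\bf 74} (2006) 119.

\bibitem{DGL} E. DiBenedetto, U. Gianazza, N. Liao, Riv. Mat. Univ. Parma
{\bf 5} (2014) 139.

\bibitem{RV} R. Rhodes, V. Vargas, Probab. Surveys {\bf 11} (2014) 315.

\bibitem{Ber} N. Berestycki, Electron. Commun. Probab. {\bf 22} (2017) no. 27.
\end{thebibliography}
\end{document}
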